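\documentclass{svmult}

\usepackage{mathptmx}
\usepackage{amsmath}

\newcommand\be{\begin{equation}}
\newcommand\ee{\end{equation}}
\newcommand\curl{\mathop{\rm curl}\nolimits}
\newcommand\tr{\mathop{\rm tr}\nolimits}

\begin{document}

\title*{Symmetric Hyperbolic Extensions of the ADM Hamiltonian for the Moving Puncture Gauge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\abstract{When the ADM Hamiltonian is extended so that the lapse and shift obey 1+log slicing and the gamma--driver condition, the resulting equations are only weakly hyperbolic. Earlier Hamiltonian formulations avoid this problem by changing the gauge. I show that the gauge can be kept exactly if the phase space is enlarged by auxiliary fields that vanish on solutions of Einstein's equations. One auxiliary scalar gives an explicit local Hamiltonian that is strongly hyperbolic. Two scalars and a vector give a Hamiltonian that is symmetric hyperbolic. Both Hamiltonians are smooth for all positive lapses and spatial metrics. Both have the stated hyperbolicity everywhere except on the surface $2\alpha=g^{1/3}$, where the gauge itself fails to be strongly hyperbolic. More generally, consider any gauge with nonzero characteristic speeds in the five--parameter family of Hilditch and Richter. It has a symmetric hyperbolic Hamiltonian formulation if and only if its pure gauge system is strongly hyperbolic.}

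\section{Introduction}

The ADM formulation \cite{ADM} presents general relativity as a Hamiltonian system, with an action principle and a symplectic flow. Numerical relativity asks for something else, a well posed initial value problem in a gauge that can handle black holes. The most widely used gauge of this kind is the moving puncture gauge \cite{Campanelli,Baker,vanMeter}, which combines 1+log slicing with the gamma--driver shift:
\begin{subequations}\label{puncture}
\begin{align}
\partial_t\alpha-\beta^a\partial_a\alpha&=-2\alpha K\ ,\\
\partial_t\beta^a-\beta^b\partial_b\beta^a&=\tfrac34 g^{1/3}\left(g^{bc}\Gamma^a_{bc}+\tfrac13 g^{ab}\Gamma^c_{bc}\right)-\eta\beta^a\ .
\end{align}
\end{subequations}
Here $\alpha$ is the lapse, $\beta^a$ is the shift, $g$ is the determinant of the spatial metric, $K$ is the trace of the extrinsic curvature and $\eta$ is a constant.

The conformal formulations used with this gauge are strongly hyperbolic away from certain coincidences of characteristic speeds \cite{BeyerSarbach,GMGgauge,Yao}. They are not symmetric hyperbolic \cite{HilditchReview}, so the usual energy method for problems with boundaries is unavailable. Hilditch and Richter \cite{HR2} placed (\ref{puncture}) in a five--parameter family of gauges. They constructed a strongly hyperbolic formulation for members whose pure gauge system, the system that governs infinitesimal coordinate changes, is strongly hyperbolic. Their construction does not preserve the Hamiltonian structure.

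Brown \cite{Brown} showed how to keep that structure. He introduced momenta conjugate to the lapse and shift and let their multipliers depend on the canonical variables. This gives a strongly hyperbolic Hamiltonian for a gauge of generalized harmonic type. He also found that no Hamiltonian in his class is strongly hyperbolic with the gauge (\ref{puncture}). Richter \cite{Richter} studied symplectic integration for other strongly hyperbolic Hamiltonians. Hilditch and Richter \cite{HR1} set out to find a symmetric hyperbolic Hamiltonian for the puncture gauge, and obtained one for conditions that resemble (\ref{puncture}) but differ from it. Bona, Bona--Casas and Palenzuela \cite{Bona} derived the Z4 equations from an action, with the gauge supplied after the variation. The gauge drivers of Ref.~\cite{Lindblom} push a generalized harmonic evolution toward a target gauge without imposing it exactly.

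In this paper I show that the exact gauge (\ref{puncture}), a Hamiltonian structure and symmetric hyperbolicity can be had together. To my knowledge this is also the first symmetric hyperbolic formulation of any kind with this gauge. The price is a few additional canonical pairs, which vanish on physical solutions. Fields that vanish with the constraints are a familiar device \cite{Brodbeck}, and Brown suggested enlarging the phase space in order to describe driver conditions \cite{Brown}. Here the new fields leave the gauge unchanged and serve to remove a resonance between gauge modes and constraint violating modes.

Section II collects the definitions and gives a test for symmetric hyperbolicity. In section III I introduce the class of Hamiltonians, find a necessary condition for strong hyperbolicity, and show that the constraints propagate. Section IV shows that a single auxiliary scalar makes the puncture gauge strongly hyperbolic. In section V I construct a Hamiltonian with five auxiliary fields for the whole five--parameter family. Section VI proves that it is symmetric hyperbolic whenever the necessary condition holds. Section VII discusses the scope of these results.

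\section{Symmetric Hyperbolicity for Quasilinear Hamiltonian systems}

Consider a Hamiltonian density that is at most quadratic in the momenta $p$ and the gradients $\partial_a q$, with coefficients that depend smoothly on $q$, $t$ and $x$. Freeze the coefficients at a point and keep the terms that are exactly quadratic. The result $H_2$ generates the principal part of Hamilton's equations. For fields that vary only along a unit direction $n_a$, the principal part reads $\dot U=A(n)U'$, where $U=(q',p)$ and a prime denotes $n^a\partial_a$. The matrix $A$ is the principal symbol.

The system is {\it strongly hyperbolic} if $A$ has a symmetrizer. This is a positive definite symmetric matrix $W$, smooth in $n_a$ and in the frozen values, such that $WA$ is symmetric. I will use the following standard result \cite{Taylor,NOR}. Take space to be a torus, and take smooth data with values in an open set where the system is strongly hyperbolic. Then there is a unique smooth solution for a short time, and it depends continuously on the data. Uniqueness also holds for linear first order pseudo--differential systems whose symbol has a smooth symmetrizer.

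Symmetrizers pass to invariant subspaces by restriction. They also pass to quotients. If $J$ is onto and $JA=\tilde AJ$, then $\tilde A\,JW^{-1}J^T=JAW^{-1}J^T$ is symmetric, so
\be\label{quotient}
\tilde W=(JW^{-1}J^T)^{-1}
\ee
is a symmetrizer for $\tilde A$.

The system is {\it symmetric hyperbolic} if its principal part has a conserved positive energy. This means a positive definite quadratic form ${\cal E}$ in $p$ and all components of $\partial_aq$, smooth in the frozen values, such that $\dot{\cal E}$ is the divergence of a quadratic flux. Gundlach and Mart\'{\i}n--Garc\'{\i}a \cite{GMG} proved that this is equivalent to the existence of a symmetric hyperbolic first order reduction. It implies strong hyperbolicity, and it allows maximally dissipative boundary conditions to be imposed.

Here is the test that I will use. Suppose that the Hessian of $H_2$ in the momenta is invertible. The principal part then follows from a Lagrangian $L$ that is a quadratic form in $\dot q$ and $\partial_aq$, and $(p,\partial_aq)$ and $(\dot q,\partial_aq)$ determine each other algebraically. The Noether energy ${\cal E}[L]$ consists of the terms of $L$ with two time derivatives minus the terms with two space derivatives. Call $L$ {\it positive} if ${\cal E}[L]$ is positive definite, possibly after a total derivative has been added to $L$. Let $\simeq$ denote equality up to total derivatives, and suppose that an invertible linear change of fields $q\to(q_1,q_2)$ gives
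\be\label{test}
L\simeq L_1(q_1)-L_2(q_2)\ ,
\ee
with $L_1$ and $L_2$ positive. The two sets of fields decouple and each has its own conserved energy. So the system is symmetric hyperbolic, with ${\cal E}={\cal E}[L_1]+{\cal E}[L_2]$. The Hamiltonian corresponds to the difference of these energies and need not be positive.

As an example, let $X$ be a column of two fields obeying $\ddot X=G\Delta X$, where $\Delta$ is the Laplacian and $G$ has positive eigenvalues. Let $T$ be a positive definite symmetric matrix such that $GT$ is symmetric. Such a matrix exists precisely when $G$ is diagonalizable. The equations follow from
\be\label{LX}
L_X=\tfrac12\dot X^TT^{-1}\dot X-\tfrac12\partial_aX^TT^{-1}G\,\partial_aX\ .
\ee
The matrix $G$ is self--adjoint in the inner product $T^{-1}$, and its eigenvalues exceed $\det G/\tr G$. Hence $L_X$ is positive, with
\be\label{bound}
{\cal E}[L_X]\ge k\left(|\dot X|^2+|\partial X|^2\right)\ ,\qquad
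k\equiv\frac{\min(1,\det G/\tr G)}{2(1+\tr T)}\ .
\ee
If the eigenvalues are distinct we can take $T=G_0G_0^T-(\det G_0)\,1$, where $G_0$ is the trace--free part of $G$. This follows from $G_0^2=-(\det G_0)\,1$. For the puncture gauge we will need the pair
\be\label{example}
G=\begin{pmatrix}f&0\\1&s\end{pmatrix}\ ,\qquad
T=\begin{pmatrix}(s-f)^2&\ f-s\\f-s&2\end{pmatrix}\ .
\ee
Here $GT$ is symmetric and $\det T=(s-f)^2$. At $s=f$ the matrix $G$ is a Jordan block, while $T$ remains smooth and semidefinite.

\section{ADM with dynamical gauge and auxiliary fields}

Let $P^{ab}$, $\pi$ and $\rho_a$ be conjugate to $g_{ab}$, $\alpha$ and $\beta^a$, and let
\be
{\cal H}=\frac{1}{\sqrt g}\left(P^{ab}P_{ab}-\tfrac12P^2\right)-\sqrt g\,R\ ,\qquad
{\cal M}_a=-2D_bP^b_a
\ee
be the usual constraints. Add canonical pairs $\phi^I$, $\sigma_I$, where $I$ runs over the components of some scalars and vectors. The Hamiltonians to be considered are
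\be\label{H}
H=\int d^3x\left(\alpha{\cal H}+\beta^a{\cal M}_a+\hat\Lambda\pi+\hat\Omega^a\rho_a
+\sigma_I\beta^a\partial_a\phi^I+\alpha\sqrt g\,Q\right)\ .
\ee
The function $Q$ is a quadratic form in
\be\label{scaled}
\alpha\pi/\sqrt g\ ,\qquad\alpha\rho_a/\sqrt g\ ,\qquad\sigma_I/\sqrt g\ ,\qquad\partial_a\phi^I\ .
\ee
Without the fields $\phi^I$ this is the form used by Brown \cite{Brown}, with the terms quadratic in $\pi$ and $\rho_a$ collected in $Q$. The gauge is specified by
\begin{subequations}\label{family}
\begin{align}
\hat\Lambda&=\beta^a\partial_a\alpha-f\alpha^2\frac{P}{2\sqrt g}+e\,\alpha\,\partial_a\beta^a+\Lambda_0\ ,\\
\hat\Omega^a&=\beta^b\partial_b\beta^a+\alpha^2\left[\mu\,g^{bc}\Gamma^a_{bc}
+\left(\tfrac13\mu+\kappa\right)g^{ab}\Gamma^c_{bc}\right]-\nu\,\alpha\,g^{ab}\partial_b\alpha+\Omega_0^a\ .
\end{align}
\end{subequations}
This is the family of Ref.~\cite{HR2}. The five parameters $f$, $e$, $\mu$, $\kappa$, $\nu$, the sources $\Lambda_0$, $\Omega^a_0$ and the coefficients of $Q$ are smooth functions of $t$, $x$, $g_{ab}$, $\alpha$ and $\beta^a$. It is convenient to define $s\equiv\frac43\mu+\kappa$. The puncture gauge (\ref{puncture}) has $e=\kappa=\nu=\Lambda_0=0$, $\Omega_0^a=-\eta\beta^a$ and
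\be\label{values}
f=\frac{2}{\alpha}\ ,\qquad s=\tfrac43\mu=\frac{g^{1/3}}{\alpha^2}\ .
\ee

Where $\pi$, $\rho_a$, $\phi^I$ and $\sigma_I$ vanish, $H$ and the symplectic form reduce to those of ADM, and $Q$ drops out of Hamilton's equations. What remains is the ADM evolution together with
\be
\partial_t\alpha=\hat\Lambda\ ,\qquad\partial_t\beta^a=\hat\Omega^a\ ,\qquad
\partial_t\pi=-{\cal H}\ ,\qquad\partial_t\rho_a=-{\cal M}_a\ .
\ee
So the solutions on which these four sets of variables vanish are exactly the vacuum solutions in the gauge (\ref{family}). This holds for every $Q$, and we are free to choose $Q$ for the sake of hyperbolicity.

Now freeze the coefficients and make a linear change of spatial coordinates so that $g_{ab}=\delta_{ab}$. From here on a dot denotes $\alpha^{-1}(\partial_t-\beta^a\partial_a)$. Write the perturbations as
\be
\delta g_{ab}=\gamma_{ab}+\tfrac23\vartheta\,\delta_{ab}\ ,\qquad
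\delta\alpha=\alpha\ell\ ,\qquad\delta\beta^a=\alpha B_a\ ,
\ee
with $\gamma_{ab}$ trace free. In the frozen equations $\pi$, $\rho_a$ and $\sigma_I$ stand for the rescaled variables (\ref{scaled}). The perturbation of $P^{ab}/\sqrt g$ is written $P_{ab}=p_{ab}+\frac13P\delta_{ab}$. I use the abbreviations
\be
\Gamma_a\equiv\partial_b\gamma_{ab}\ ,\qquad D\equiv\partial_aB_a\ ,\qquad
R=\partial_a\Gamma_a-\tfrac43\Delta\vartheta\ ,
\ee
the last being the linearized scalar curvature. Per unit $\alpha\sqrt g$, the principal part of the action density is
\be\label{action}
p_{ab}\dot\gamma_{ab}+\tfrac23P\dot\vartheta+\pi\dot\ell+\rho_a\dot B_a+\sigma_I\dot\phi^I-H_2\ ,
\ee
where
\begin{align}
H_2={}&|p|^2-\tfrac16P^2+2p_{ab}\partial_aB_b+\tfrac23PD\nonumber\\
&+\tfrac14|\partial\gamma|^2-\tfrac12|\Gamma|^2+\Gamma_a\partial_a\left(\ell+\tfrac13\vartheta\right)
-\tfrac29|\partial\vartheta|^2-\tfrac43\partial_a\ell\,\partial_a\vartheta\nonumber\\
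&+\pi\left(eD-\tfrac12fP\right)+\rho_a\left(\mu\Gamma_a+\kappa\partial_a\vartheta-\nu\partial_a\ell\right)+Q\ .
\end{align}
The second line is the quadratic part of the curvature term after integration by parts. With angle brackets denoting the symmetric trace--free part, Hamilton's equations are
\begin{subequations}\label{principal}
\begin{align}
\dot\gamma_{ab}&=2p_{ab}+2\partial_{\langle a}B_{b\rangle}\ ,\\
\dot p_{ab}&=\tfrac12\Delta\gamma_{ab}+\partial_{\langle a}\left[\mu\rho-\Gamma+\partial\ell+\tfrac13\partial\vartheta\right]_{b\rangle}\ ,\\
\dot\vartheta&=D-\tfrac12P-\tfrac34f\pi\ ,\\
\dot P&=\tfrac12R-2\Delta\ell+\tfrac32\kappa\,\partial_a\rho_a\ ,\\
\dot\ell&=eD-\tfrac12fP+\partial Q/\partial\pi\ ,\\
\dot\pi&=R-\nu\,\partial_a\rho_a\ ,\\
\dot B_a&=\mu\Gamma_a+\kappa\partial_a\vartheta-\nu\partial_a\ell+\partial Q/\partial\rho_a\ ,\\
\dot\rho_a&=2\partial_bP_{ab}+e\,\partial_a\pi\ ,\\
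\dot\phi^I&=\partial Q/\partial\sigma_I\ ,\qquad
\dot\sigma_I=\partial_a\left[\partial Q/\partial(\partial_a\phi^I)\right]\ .
\end{align}
\end{subequations}

The gauge places a limit on what any choice of $Q$ can achieve. The plane waves for which $\pi$, $\rho_a$, $\phi^I$, $\sigma_I$, $R$ and $\partial_bP_{ab}$ vanish form an invariant subspace of the principal symbol. On this subspace $\dot P=-2\Delta\ell$ and $\dot D=\Delta(s\vartheta-\nu\ell)$. Therefore $X\equiv(\ell,\vartheta)^T$ obeys
\be\label{G}
\ddot X=G\Delta X\ ,\qquad G=\begin{pmatrix}f-e\nu&\ es\\1-\nu&s\end{pmatrix}\ .
\ee
The components transverse to $n_a$, labeled by $A$, obey $\dot B_A=\mu\Gamma_A$ and $\dot\Gamma_A=B_A''$. These equations describe the pure gauge waves \cite{KN,HR2}. I assume throughout that $\det G=s(f-e)$ is nonzero, so that no scalar gauge wave has zero speed.

Suppose that the full system has a symmetrizer $W$. Restrict it to the invariant subspace and apply (\ref{quotient}). The transverse pair $(B_A',\Gamma_A)$ has a symmetrizer only if $\mu>0$. Next let $J$ be the map from the subspace to $X'$. It is onto, since $R=0$ can be solved for $\gamma_{nn}$, and it satisfies $JA^2=GJ$. Then $T=JW^{-1}J^T$ is smooth and positive definite, and $GT=JAW^{-1}A^TJ^T$ is symmetric and semidefinite. Thus the following conditions are necessary for strong hyperbolicity:
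\be\label{admissible}
\begin{array}{l}
\mu>0\ ,\quad\mbox{the eigenvalues of $G$ are positive, and}\\[2pt]
\mbox{$GT$ is symmetric for some smooth, symmetric, positive definite $T$.}
\end{array}
\ee
They say that the pure gauge system is strongly hyperbolic, and their necessity was recognized in Ref.~\cite{HR2}. For the puncture gauge $G$ is the matrix in (\ref{example}). The conditions hold precisely when $s\ne f$, that is, when $2\alpha\ne g^{1/3}$.

Finally, strong hyperbolicity guarantees that the constraints of the nonlinear system propagate. The argument follows Refs.~\cite{Reula,GMG}. Let $Y=(\pi,\rho_a,\sigma_I,\partial_a\phi^I)$, and note that every term added to the ADM Hamiltonian in (\ref{H}) contains a factor of $Y$. Along any smooth solution, $\partial_t\phi^I$ is therefore linear and homogeneous in $Y$. The time derivatives of $\pi$, $\rho_a$ and $\sigma_I$ are linear and homogeneous in ${\cal H}$, ${\cal M}_a$, $Y$ and $\partial Y$. By the ADM constraint algebra, those of ${\cal H}$ and ${\cal M}_a$ are linear and homogeneous in ${\cal H}$, ${\cal M}_a$, their first derivatives, and up to two derivatives of $Y$. Here products of two constraints are treated as lower order linear terms with smooth coefficients.

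Apply $1-\Delta$ to $\phi^I$ and $(1-\Delta)^{1/2}$ to $\pi$, $\rho_a$ and $\sigma_I$. The result is a linear first order pseudo--differential system. For plane waves the constraints $(\phi'',\pi',\rho',\sigma',{\cal H},{\cal M})$ have the form $JU'$ for a new matrix $J$, and their principal symbol $\tilde A$ satisfies $\tilde AJ=JA$. This $J$ is onto, because ${\cal H}$ contains $\gamma_{nn}''$ and ${\cal M}_a$ contains $P_{na}'$. By (\ref{quotient}) the constraint system has a smooth symmetrizer. Hence constraints that vanish initially continue to vanish, and the solution satisfies Einstein's equations in the gauge (\ref{family}).

\section{Hyperbolicity of the puncture gauge with one auxiliary field}

Take $e=\kappa=\nu=0$, so that $s=\frac43\mu$, and introduce a single scalar $\phi$ with
\be\label{Q1}
Q=\frac f8\pi^2-\frac\mu2|\rho|^2+\rho_a\partial_a\phi+\frac\mu6\sigma^2+\frac{3f}{2\mu}|\partial\phi|^2\ .
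\ee
With the values (\ref{values}) and the original unscaled momenta, the last term of the Hamiltonian (\ref{H}) is
\be\label{explicit}
\alpha\sqrt g\,Q=\frac{\alpha^2\pi^2}{4\sqrt g}-\frac{3\alpha\,\rho_a\rho^a}{8g^{1/6}}
+\alpha^2\rho^a\partial_a\phi+\frac{\sigma^2}{8\alpha g^{1/6}}
+4\alpha^2g^{1/6}g^{ab}\partial_a\phi\,\partial_b\phi\ .
\ee

The principal symbol splits into scalar, vector and tensor blocks under rotations about $n_a$. In the scalar block write $\Gamma=\Gamma_n$, $\rho=\rho_n$ and $m=2P_{nn}$. Equations (\ref{principal}) become
\be\label{scalar}
\begin{aligned}
\dot\Gamma&=\left(m-\tfrac23P+\tfrac43D\right)'\ ,&\qquad\dot m&=s\rho'\ ,\\
\dot\rho&=m'\ ,&\dot P&=\left(\tfrac12\Gamma-\tfrac23\vartheta'-2\ell'\right)'\ ,\\
\dot\vartheta&=D-\tfrac12P-\tfrac34f\pi\ ,&\dot\pi&=\left(\Gamma-\tfrac43\vartheta'\right)'\ ,\\
\dot\ell&=-\tfrac12f\left(P-\tfrac12\pi\right)\ ,&\dot D&=\left(\mu\Gamma-\mu\rho+\phi'\right)'\ ,\\
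\dot\phi&=\tfrac14s\sigma\ ,&\dot\sigma&=\left(\rho+4f\phi'/s\right)'\ .
\end{aligned}
\ee
Differentiate the right--hand column in time and use the left--hand column. With $\hat P\equiv P-\frac12\pi$ and $r\equiv\frac12\hat P+\frac14(\pi-\sigma)$, this gives
\be\label{second}
\begin{gathered}
\ddot m=sm''\ ,\qquad\ddot{\hat P}=f\hat P''\ ,\qquad\ddot D=s(D-r)''\ ,\\
\ddot\pi=(m+f\pi)''\ ,\qquad\ddot\sigma=(m+f\sigma)''\ .
\end{gathered}
\ee
It follows that each of the five combinations
\be\label{five}
\hat P\ ,\quad\pi-\sigma\ ,\quad(s-f)\pi-m\ ;\qquad m\ ,\quad(s-f)D-sr
\ee
satisfies a wave equation. The first three have squared speed $f$ and the last two have squared speed $s$. They are linearly independent when $s\ne f$.

Let $z$ be one of these combinations, with squared speed $c_z$. Define $\tilde z$ by $\dot z=\tilde z'$. It is a combination of $\Gamma$, $\rho$, $\vartheta'$, $\ell'$ and $\phi'$, and it obeys $\dot{\tilde z}=c_zz'$. The last equation shows that the five $\tilde z$'s are also independent. So the fields $\sqrt{c_z}\,z\pm\tilde z$ form a complete set of ten characteristic variables with real speeds.

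The vector block is
\be
\dot\Gamma_A=2p_{nA}'+B_A''\ ,\quad\dot\rho_A=2p_{nA}'\ ,\quad
\dot p_{nA}=\tfrac12\mu\rho_A'\ ,\quad\dot B_A=\mu(\Gamma_A-\rho_A)\ .
\ee
Here $p_{nA}$ and $B_A'$ satisfy wave equations with squared speed $\mu$, and the same construction gives a complete set of characteristic variables. The tensor block is the wave equation with unit speed. The sum of the squares of all characteristic variables defines a symmetrizer. It does not depend on the orthonormal basis chosen for the transverse plane, so it is smooth in $n_a$.

We conclude that {\it the Hamiltonian (\ref{H}) with the term (\ref{explicit}) imposes the exact puncture gauge and is strongly hyperbolic wherever $2\alpha\ne g^{1/3}$.} By section III this region cannot be enlarged. By Brown's result \cite{Brown} the number of auxiliary fields cannot be reduced.

The role of $\phi$ can be seen in Eqs.~(\ref{second}). Without it, the source $r$ in the equation for $D$ would contain $\pi$. But $\pi$ is driven by the momentum constraint $m$, which travels at the same speed as $D$, and this resonance produces a Jordan block. The momentum $\sigma$ is driven by $m$ in the same way as $\pi$. The source now contains only the difference $\pi-\sigma$, from which the resonant part cancels.

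\section{Extending the formulation with five auxiliary fields}

Return to the general gauge (\ref{family}). The plan is to find a positive Lagrangian $L_*$ for the lapse, shift and volume element whose equations already hold in this gauge. Adding $L_*$ makes the gravitational Lagrangian positive. Subtracting a copy of $L_*$ for a second set of fields restores the physical content and gives the form (\ref{test}). The copy with the opposite sign is reminiscent of a Pauli--Villars field \cite{PV}. The work lies in showing that the result comes from a Hamiltonian of the form (\ref{H}).

We work on an open set ${\cal O}$ of values of $(t,x,g_{ab},\alpha,\beta^a)$ on which $\mu>0$ and $G$ has positive eigenvalues. Let $T$ be a smooth symmetric matrix on ${\cal O}$ with $GT$ symmetric. I require only that $T$ be positive semidefinite, so that ${\cal O}$ may include points where the gauge degenerates.

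Write $u=(\ell,\vartheta,B_a)$ and $h=(\gamma_{ab},u)$, and define
\begin{subequations}
\begin{gather}
K\equiv D-\dot\vartheta\ ,\qquad y\equiv s\vartheta-\nu\ell\ ,\qquad E_a\equiv\dot B_a-\partial_ay\ ,\\
C_0\equiv\dot\ell+fK-eD\ ,\qquad c\equiv C_0/(f-e)\ ,\\
C_a\equiv E_a-\mu\left(\Gamma_a-\tfrac43\partial_a\vartheta\right)\ .\label{Ca}
\end{gather}
\end{subequations}
The gauge conditions are $C_0=C_a=0$. Eliminating $p_{ab}$ and $P$ from (\ref{action}) by their own equations gives
\be\label{reduced}
L_0(h)+\pi C_0+\rho_aC_a+\left[\sigma_I\dot\phi^I-Q-\tfrac38f^2\pi^2\right]\ ,
\ee
where, up to total derivatives,
\begin{align}\label{L0}
L_0={}&\tfrac14\left(|\dot\gamma|^2-|\partial\gamma|^2\right)+\tfrac12|\Gamma|^2
-\Gamma_a\left(\dot B_a+\partial_a\ell+\tfrac13\partial_a\vartheta\right)\nonumber\\
&+\tfrac12|\curl B|^2+\tfrac23\left(D^2-K^2\right)+\tfrac29|\partial\vartheta|^2+\tfrac43\partial_a\ell\,\partial_a\vartheta
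\end{align}
is the linearized Einstein--Hilbert Lagrangian.

For any quadratic Lagrangian, define the cross term by $L(h+v)=L(h)+L(v,h)+L(v)$. Let $v=(\ell_v,\vartheta_v,B_v)$ be a perturbation with no trace--free part. We have $D_vD-K_vK=D_v\dot\vartheta+\dot\vartheta_vK$ and $D_v\dot\vartheta\simeq\dot B_{va}\partial_a\vartheta$. The terms in $L_0(v,h)$ that contain $\Gamma_a$ or $\partial_a\vartheta$ then combine into a multiple of $\Gamma_a-\frac43\partial_a\vartheta$. Using (\ref{Ca}) we find
\begin{align}\label{cross0}
L_0(v,h)\simeq{}&-\frac1\mu\left(\dot B_{va}+\partial_a\ell_v+\tfrac13\partial_a\vartheta_v\right)(E_a-C_a)
+\curl B_v\cdot\curl B\nonumber\\
&+\tfrac43\left(\dot\vartheta_vK+\partial_a\vartheta_v\,\partial_a\ell\right)\ .
\end{align}
The first line shows that when the gauge conditions hold, the shift obeys Maxwell's equations with electric field $-E_a$. We also know that $X$ obeys (\ref{G}). This suggests the Lagrangian
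\be\label{Lstar}
L_*(u)=\frac N2\left(|E|^2-\mu|\curl B|^2-\mu c^2\right)+\frac1\lambda L_X\ ,\qquad
N\equiv\frac1\mu+\frac1{\mu^2}\ ,
\ee
where $L_X$ is given by (\ref{LX}) and $\lambda>0$ is a small parameter to be chosen later.

The auxiliary fields are two scalars $\xi=(\xi_1,\xi_2)^T$ and a vector $\chi_a$. From them build a perturbation $w$ of $u$ by
\be\label{w}
X_w=\lambda T\xi\ ,\qquad B_{wa}=\chi_a\ .
\ee
Observe that
\begin{subequations}\label{noinverse}
\begin{align}
\lambda^{-1}L_X(w)&=\tfrac12\lambda\left(\dot\xi^TT\dot\xi-\partial_a\xi^TGT\partial_a\xi\right)\ ,\\
\lambda^{-1}L_X(w,u)&\simeq-\xi^T\left(\ddot X-G\Delta X\right)\ .
\end{align}
\end{subequations}
These expressions do not contain $T^{-1}$, and I use them as definitions where $T$ is singular. The definitions of $K$, $E_a$ and $C_0$ give the identity
\be
\ddot X-G\Delta X=-\begin{pmatrix}f\\1\end{pmatrix}\left(\dot K+\Delta\ell\right)
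+\begin{pmatrix}e\\1\end{pmatrix}\partial_aE_a+\begin{pmatrix}1\\0\end{pmatrix}\dot C_0\ .
\ee
Insert this in (\ref{noinverse}b) and integrate by parts. Adding the cross term of the first part of (\ref{Lstar}), we obtain
\be\label{crossstar}
L_*(w,u)\simeq\rho^*_aE_a-N\mu\curl\chi\cdot\curl B-\dot\zeta K-\partial_a\zeta\,\partial_a\ell+\pi^*C_0\ ,
\ee
where
\begin{subequations}
\begin{align}
\zeta&\equiv f\xi_1+\xi_2\ ,&\psi&\equiv e\xi_1+\xi_2-Ny(w)\ ,\\
\pi^*&\equiv\dot\xi_1-\frac{N\mu}{f-e}\,c(w)\ ,&\rho^*_a&\equiv N\dot\chi_a+\partial_a\psi\ .
\end{align}
\end{subequations}
Now choose $v$ to be the following algebraic function of the auxiliary fields:
\be\label{v}
\ell_v=\tfrac14\zeta-\mu\psi\ ,\qquad\vartheta_v=-\tfrac34\zeta\ ,\qquad B_{va}=-N\mu\chi_a\ .
\ee
Then $\dot B_{va}+\partial_a\ell_v+\frac13\partial_a\vartheta_v=-\mu\rho^*_a$. Comparison of (\ref{cross0}) with (\ref{crossstar}) yields the key identity
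\be\label{key}
L_*(w,u)\simeq L_0(v,h)+\pi^*C_0(h)+\rho_a^*C_a(h)\ ,
\ee
valid for all $h$, $\xi$ and $\chi_a$. It says that a coupling of the auxiliary fields to the equations of $L_*$ can be absorbed by shifting $h$, $\pi$ and $\rho_a$.

We can now define the Hamiltonian. Let $\phi^I=(\xi_1,\xi_2,\chi_a)$ and
\begin{align}\label{Laux}
L_{\rm aux}={}&-\tfrac12(f-e)^2(\pi-\pi^*)^2+\tfrac12\mu^2|\rho-\rho^*|^2\nonumber\\
&-\pi C_0(v)-\rho_aC_a(v)-L_0(v)-L_*(w)\ .
\end{align}
This is a rotationally invariant quadratic form in $\pi$, $\rho_a$, $\dot\phi^I$ and $\partial_a\phi^I$. Its coefficients are smooth on ${\cal O}$ and polynomial in $\lambda$. At $\lambda=0$ its terms quadratic in $\dot\phi^I$ are
\be\label{hessian}
-\tfrac12(f-e)^2\dot\xi_1^2+\tfrac38\left(f\dot\xi_1+\dot\xi_2\right)^2+\tfrac12N\mu|\dot\chi|^2\ ,
\ee
where I have used $\mu^2N=1+\mu$. Since $f\ne e$, this form is nondegenerate, and it remains so for small $\lambda$. We can therefore solve $\sigma_I=\partial L_{\rm aux}/\partial\dot\phi^I$ for $\dot\phi^I$ and set
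\be\label{Q5}
Q=\sigma_I\dot\phi^I-L_{\rm aux}-\tfrac38f^2\pi^2\ .
\ee
This step requires only the inversion of a $2\times2$ matrix in the scalar sector and of a number in the vector sector. The nonlinear Hamiltonian is obtained by inserting $Q$ in (\ref{H}), with indices contracted by $g_{ab}$ and with all parameters regarded again as functions on ${\cal O}$. Variation of these functions adds only lower order terms to Hamilton's equations. The principal part is therefore (\ref{principal}), whether or not the constraints hold.

\section{Hyperbolicity of the five--field formulation}

Consider a point of ${\cal O}$ at which $T$ is positive definite. With the choice (\ref{Q5}), elimination of $\sigma_I$ turns the bracket in (\ref{reduced}) into $L_{\rm aux}$. Introduce the shifted variables
\be
\hat h=h-v\ ,\qquad\hat\pi=\pi-\pi^*\ ,\qquad\hat\rho_a=\rho_a-\rho_a^*\ ,
\ee
and let $\hat u=u-v$. We have $L_0(h)-L_0(v)=L_0(\hat h)+L_0(v,\hat h)$, and $C_0$, $C_a$ are linear. So the Lagrangian becomes
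\begin{align}
L={}&L_0(\hat h)+\hat\pi C_0(\hat h)+\hat\rho_aC_a(\hat h)-\tfrac12(f-e)^2\hat\pi^2+\tfrac12\mu^2|\hat\rho|^2\nonumber\\
&+\left[L_0(v,\hat h)+\pi^*C_0(\hat h)+\rho^*_aC_a(\hat h)\right]-L_*(w)\ .
\end{align}
By (\ref{key}) the second line equals, up to total derivatives,
\be
L_*(w,\hat u)-L_*(w)=L_*(\hat u)-L_*(\hat u-w)\ .
\ee
The remaining momenta $\pi$ and $\rho_a$ appear only in the first line and can be eliminated as well. The result is
\be\label{split}
L\simeq L_+(\hat h)-L_*(\check u)\ ,\qquad\check u\equiv\hat u-w\ ,
\ee
where
\be
L_+=L_0+\tfrac12c^2-\frac1{2\mu^2}C_aC_a+L_*\ .
\ee

Each of the three eliminations was a nondegenerate algebraic problem, so the Hessian of $H_2$ in the momenta is invertible. The change of fields $(h,\xi,\chi)\to(\hat h,\check u)$ is also invertible. Indeed, $w=\hat u-\check u$ determines $\xi$ and $\chi_a$ through (\ref{w}), these determine $v$, and then $h=\hat h+v$. Thus (\ref{split}) has the form (\ref{test}), and it remains to show that $L_+$ and $L_*$ are positive.

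First set the derivatives of $X$ to zero. Then $K=c=D$, $E_a=\dot B_a$ and $C_a=\dot B_a-\mu\Gamma_a$. The sum $|\curl B|^2+D^2$ differs from $|\partial B|^2\equiv\partial_aB_b\partial_aB_b$ by a divergence. After the appropriate multiple of this divergence is added to each Lagrangian, we find
\begin{subequations}
\begin{align}
L_*&=\frac N2\left(|\dot B|^2-\mu|\partial B|^2\right)\ ,\\
L_+&=\frac14\left(|\dot\gamma|^2-|\partial\gamma|^2\right)+\frac1{2\mu}\left(|\dot B|^2-|\partial B|^2\right)
+\left(\frac1\mu-1\right)\Gamma_a\dot B_a\ .
\end{align}
\end{subequations}
In $L_+$ the terms $|\Gamma|^2$ have canceled, and I have used $N-\mu^{-2}=N\mu-1=\mu^{-1}$. The term $\Gamma_a\dot B_a$ has one time derivative and one space derivative, so it does not contribute to the energy. Both energies are therefore positive definite in the remaining variables.

Now restore the derivatives of $X$. Each energy has the form ${\cal E}_0+{\cal E}[L_X]/\lambda$, where ${\cal E}_0$ is independent of $\lambda$ and $T$. Write the matrix of ${\cal E}_0$ in blocks,
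\be
\begin{pmatrix}M_1&M_2\\M_2^T&M_3\end{pmatrix}\ ,
\ee
with the second block referring to $(\dot X,\partial_aX)$. We have just shown that $M_1$ is positive definite. By the bound (\ref{bound}), the full energy is positive definite provided that
\be\label{small}
\lambda\left\|M_3-M_2^TM_1^{-1}M_2\right\|<k\ .
\ee
Both $k$ and the norm are continuous on all of ${\cal O}$, including the points where $T$ is singular, and $k>0$. Each point of ${\cal O}$ thus has a neighborhood on which all sufficiently small $\lambda$ satisfy (\ref{small}) for both energies and permit the Legendre transformation (\ref{Q5}). A partition of unity gives a smooth positive function $\lambda$ on ${\cal O}$ with these properties.

With this choice the Hamiltonian is smooth on ${\cal O}$. Wherever $T$ is positive definite it is symmetric hyperbolic, with the energy
\be
{\cal E}={\cal E}[L_+](\hat h)+{\cal E}[L_*](\check u)\ .
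\ee
Together with the necessary conditions of section III, this proves the main result.

\medskip
\noindent{\it Consider a gauge (\ref{family}) on an open set of field values where $s(f-e)\ne0$. The following are equivalent:
\begin{enumerate}
\item[(i)] Some Hamiltonian of the form (\ref{H}) is strongly hyperbolic.
\item[(ii)] The pure gauge conditions (\ref{admissible}) hold.
\item[(iii)] Some Hamiltonian of the form (\ref{H}), with two auxiliary scalars and one auxiliary vector, is symmetric hyperbolic.
\end{enumerate}
When they hold, the nonlinear initial value problem is locally well posed. Data that satisfy the constraints evolve into solutions of the vacuum Einstein equations in the given gauge.}
\medskip

For the puncture gauge we take $T$ from (\ref{example}), and ${\cal O}$ consists of all positive lapses, all shifts and all spatial metrics. {\it There is therefore a single smooth Hamiltonian that imposes 1+log slicing and the gamma--driver shift exactly, and is symmetric hyperbolic wherever $2\alpha\ne g^{1/3}$.} On the exceptional surface its characteristic speeds remain real by continuity.

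\section{Concluding Remarks}

The obstruction found in Ref.~\cite{Brown} comes from the size of the phase space. Once auxiliary fields are allowed, Hamiltonian structure places no restriction on the gauges (\ref{family}) with nonzero speeds beyond strong hyperbolicity of the gauge itself. Neither does symmetric hyperbolicity. I have not determined whether fewer than five auxiliary fields would suffice for the latter.

The gamma--driver is often written as two equations, $\partial_0\beta^a=\frac34{\cal B}^a$ and $\partial_0{\cal B}^a=\partial_0\tilde\Gamma^a-\eta{\cal B}^a$. Here $\partial_0=\partial_t-\beta^a\partial_a$, and $\frac34\tilde\Gamma^a$ is the first term on the right of (\ref{puncture}b). In this version $S^a=\frac34({\cal B}^a-\tilde\Gamma^a)+\eta\beta^a$ obeys $\partial_0S^a=0$ and appears as an extra source in (\ref{puncture}b) \cite{vanMeter}. To include it, treat $S^a$ as a coordinate with momentum $\varpi_a$, and add $\rho_aS^a+\varpi_a\beta^b\partial_bS^a$ to the Hamiltonian density. The principal part of the new pair is pure advection and decouples from the other fields. The condition $\varpi_a=0$ joins the constraints, and the results of sections IV and VI carry over.

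Several limitations remain. Black hole puncture data typically contain a surface on which $2\alpha=g^{1/3}$. The energy degenerates there, and the well posedness result does not extend across it. This defect belongs to the gauge and is shared by the non--Hamiltonian formulations. Symmetric hyperbolicity permits maximally dissipative boundary conditions, but I have not constructed boundary conditions that also preserve the constraints. Gauges without the advection terms are not covered. Finally, the analysis concerns the principal part and says nothing about long--term growth of constraint violations. The formulations have not been tested numerically. The explicit Hamiltonian of section IV is a natural place to begin such tests with symplectic integrators.

\end{document}
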